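\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathbb A}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\kb}{\overline{k}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\ml}{\operatorname{ML}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{char}}

\title{On the exponents of Generalised Danielewski and Asanuma varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosh and Gupta showed that the cylinder over the variety $T_1^{r_1}\cdots T_m^{r_m}U=F(T_1,\ldots,T_m,V)$ is independent of the exponents when $(F,\partial F/\partial V)$ is the unit ideal. We prove this, over infinite fields of characteristic other than two, whenever $F=0$ is transversal to the coordinate strata, and so for a general $F$. For a general $F$ of large degree in characteristic zero, we show that the variety itself determines the exponents up to order, even when some of them equal one. This is false for separable $F\in k[V]$, and our construction also disproves a conjecture of Gaifullin and Shirinkin. Finally, we show that the exotic affine spheres $x^ry=zt+1$, $r\geqslant2$, are all isomorphic.
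\end{abstract}

\section{Introduction}

In what follows $k$ is a field, $\kb$ is its algebraic closure, and $R^{[n]}$ is a polynomial ring in $n$ variables over a commutative ring $R$. Isomorphisms are $k$-linear. Two $k$-algebras $D,E$ are \emph{stably isomorphic} if $D^{[n]}\cong E^{[n]}$ for some $n$.

The Cancellation Problem asks whether an affine domain $D$ is determined by $D^{[1]}$. This is so for curves \cite{aeh}. Danielewski \cite{dan} found complex surfaces for which it is not, Crachiola \cite{cra} carried these to every characteristic, and Dubouloz \cite{dub} gave complex examples in higher dimensions. They belong to the following family. Let $F\in k[T_1,\ldots,T_m,V]$ be monic in $V$ of degree $d>1$, put $P(V)=F(0,\ldots,0,V)$, and for $r=(r_1,\ldots,r_m)$ put
$$
B_r=\frac{k[T_1,\ldots,T_m,U,V]}{(T^rU-F)},\qquad T^r=T_1^{r_1}\cdots T_m^{r_m}.
$$
These rings define the \emph{generalised Danielewski varieties}. Ghosh and Gupta proved the following over any field (\cite{gg}, Theorem B).

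\medskip\noindent
{\bf Theorem A.} Let $r,s\in\bZ^m_{\geqslant1}$.
\begin{enumerate}
\item[(i)] If $r\in\bZ^m_{>1}$ and $B_r\cong B_s$, then $s$ is a permutation of $r$.
\item[(ii)] If $(F,\partial_VF)$ is the unit ideal, then $B_r^{[1]}\cong B_s^{[1]}$.
\end{enumerate}

The hypothesis of (ii) is restrictive. In characteristic zero it forces $F=P(V+g)$ with $g\in k[T_1,\ldots,T_m]$, because $\A^m_{\kb}$ has no non-trivial finite \'etale cover. Part (i) gives no information when both tuples contain a $1$. Later work has treated iterated versions of these hypersurfaces \cite{evd,gp,sz}, but as far as we know the next two questions have remained open.

\medskip\noindent
{\bf Question 1.} Can $B_r^{[1]}$ be independent of $r$ when $F=0$ is ramified over the coordinate hyperplanes?

\medskip\noindent
{\bf Question 2.} Does Theorem A(i) hold for all $r,s\in\bZ^m_{\geqslant1}$?

\medskip
For $I\subseteq\{1,\ldots,m\}$, let $F_I$ be obtained from $F$ by setting $T_i=0$ for $i\in I$, and write $F_j=F_{\{j\}}$. We call $F$ \emph{transversal} if, for every non-empty $I$, the polynomial $F_I$ and its partial derivatives generate the unit ideal. This holds under the hypothesis of Theorem A(ii), and it also holds for a general $F$ of total degree $d$. Our main result answers Question 1 (Theorem \ref{stable}, Proposition \ref{sharp}).

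\medskip\noindent
{\bf Theorem B.} Let $k$ be infinite and $F$ transversal. Then for all $r,s\in\bZ^m_{\geqslant1}$,
$$
B_r^{[1]}\cong B_s^{[1]}\ \text{ if }\ch k\neq2,\qquad B_r^{[2]}\cong B_s^{[2]}\ \text{ if }\ch k=2 .
$$
Transversality is also necessary for all the $B_r$ to be stably isomorphic if $m=1$, or if $m=2$ and $P$ is separable, or if $F\in k[V]$.

\medskip
The answer to Question 2 depends on $F$. It is affirmative in the following cases (Theorems \ref{general} and \ref{multiple}).

\medskip\noindent
{\bf Theorem C.} Suppose that either
\begin{enumerate}
\item[(a)] $\ch k=0$ and $F$ is a general polynomial of total degree $d\geqslant2m$, or
\item[(b)] $F\in k[V]$ has a multiple root in $\kb$.
\end{enumerate}
If $r,s\in\bZ^m_{\geqslant1}$ and $B_r\cong B_s$, then $s$ is a permutation of $r$.

\medskip
The word ``general'' is made explicit in Section 4. For example, let $\ch k=0$, $d\geqslant 2m$ and $F=V^d+T_1^d+\cdots+T_m^d+1$. Then $B_r\cong B_s$ exactly when $s$ is a permutation of $r$, while all the $B_r^{[1]}$ are isomorphic.

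For separable $F\in k[V]$ and $m\geqslant3$, the answer to Question 2 is negative (Theorems \ref{ml} and \ref{euclid}).

\medskip\noindent
{\bf Theorem D.} Let $k=\kb$, let $F\in k[V]$ be separable, and suppose $\ch k\nmid d$.
\begin{enumerate}
\item[(i)] The Makar-Limanov invariant of $B_r$ is $k$ if and only if some $r_i$ equals $1$.
\item[(ii)] For $r_1,\ldots,r_{m-1}>1$, the isomorphism class of $B_{(r_1,\ldots,r_{m-1},1)}$ depends only on $\gcd(r_1-1,\ldots,r_{m-1}-1)$.
\end{enumerate}

Gaifullin and Shirinkin conjectured that the Makar-Limanov invariant of a trinomial hypersurface such as $x_1x_2y^a+z^b+1=0$, with $a,b>1$, is $k[y]$ (\cite{gs}, Section 6). Part (i) disproves this.

A similar collapse occurs among the generalised Asanuma varieties of \cite{gg} (Theorem \ref{spheres}).

\medskip\noindent
{\bf Theorem E.} Over any field, the threefolds $x^ry=zt+1$, $r\geqslant2$, are all isomorphic.

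\medskip
Two problems are left unsolved. We do not have a necessary and sufficient condition in Theorem B for arbitrary $F$. Nor do we complete the classification for separable $F\in k[V]$: in particular, we do not know whether the gcd in Theorem D(ii) is an invariant, even for $m=2$.

We use several ideas from earlier work. Isomorphisms of cylinders were obtained from automorphisms of an enlarged ambient space in \cite{asa,dmp}, in the setting of affine modifications \cite{kz}. Infinitesimal automorphisms were realised by composing additive group actions in \cite{emv}. Such actions were transported through isomorphisms of cylinders in \cite{dub2}. The filtration method of Section 4 is that of \cite{kml}.

Section 2 collects some elementary lemmas. Sections 3 to 6 prove Theorems B to E respectively, except that one case of the converse in Theorem B is completed in Section 4.

\section{Preliminaries}

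We allow $r\in\bZ^m_{\geqslant0}$, and we identify $B_r$ with the subring $k[T,V][F/T^r]$ of $k(T,V)$, where $T=(T_1,\ldots,T_m)$.

\medskip\noindent
{\bf Definition.} An \emph{exponential map} on an affine domain $E$ is a homomorphism $\phi(S):E\to E[S]$ defining an action of the additive group. Its ring of invariants is denoted by $E^\phi$, and $\phi$ is \emph{over $R$} if $R\subseteq E^\phi$. The coefficient of $S$ in $\phi(S)$ is a derivation $D_\phi$. The \emph{Makar-Limanov invariant} $\ml(E)$ is the intersection of all the $E^\phi$.

\medskip
The ring $E^\phi$ is algebraically closed in $E$. If $c\in E^\phi$, then $\phi(cS)$ is an exponential map, and $\phi(c)$ is an automorphism of $E$ with $\phi(c)(b)\equiv b+cD_\phi(b)\pmod{c^2}$. In characteristic zero, $\phi\mapsto D_\phi$ is a bijection onto the locally nilpotent derivations. We refer to \cite{fr} for the standard properties of these derivations. The first lemma is checked on generators.

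\begin{lem}\label{den}
Let $E$ be an affine domain and $c,f\in E$ with $c\neq0$.
\begin{enumerate}
\item[\rm(i)] If $\phi$ is an exponential map on $E[1/c]$ fixing $c$, then $\phi(c^NS)$ restricts to $E$ for large $N$.
\item[\rm(ii)] If $\phi$ is an exponential map on $E$ fixing $c$, then $\phi(cS)$ extends to $E[f/c]$.
\end{enumerate}
\end{lem}

For $G\in\Lambda[V]$ monic of positive degree, the ring $\Lambda[x,y,V]/(xy-G)$ has two exponential maps over $\Lambda$:
\begin{equation}\label{two}
\begin{aligned}
\psi_x:&\quad x\mapsto x,\quad V\mapsto V+xS,\quad y\mapsto G(V+xS)/x,\\
\psi_y:&\quad y\mapsto y,\quad V\mapsto V+yS,\quad x\mapsto G(V+yS)/y .
\end{aligned}
\end{equation}
They give the following maps on $B_r$ (cf. the proof of \cite{gg}, Theorem 3.4).

\begin{lem}\label{known}
Let $r\in\bZ^m_{\geqslant1}$, $J=\{j\mid r_j=1\}$ and $\lambda_0=\prod_{j\notin J}T_j^{r_j}$. For each $j\in J$ there is an exponential map on $B_r$ which moves $T_j$, fixes the other $T_l$, and whose derivation $D_j$ satisfies
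$$
D_j(T_j)=\lambda_0\,p_j^N\,\partial_VF_j,\qquad p_j=\prod_{l\in J\setminus\{j\}}T_l,
$$
for some $N$. Moreover $\ml(B_r)\subseteq k[T_j\mid j\notin J]$.
\end{lem}

\begin{proof}
Let $B'=k[T,V][F/(p_jT_j)]$. The ring $B'[1/p_j]$ has the form in \eqref{two}, with $x=T_j$ and $G=F_j$. By Lemma \ref{den}, $\psi_y(\lambda_0p_j^NS)$ is an exponential map on $B_r$ for large $N$. The map $V\mapsto V+T^rS$ has ring of invariants $k[T]$, and the maps just constructed eliminate the $T_j$ with $j\in J$.
\end{proof}

\begin{lem}\label{hensel}
Let $A$ be a domain, $0\neq x\in A$ and $n\geqslant0$. Let $G=b_0+b_1W+xH$, where $b_0,b_1\in A$, $H\in A[W]$, and $b_1$ is a unit modulo $x$. Then there is $w\in A$ such that
$$
A[W][G/x^n]=A[(W-w)/x^n].
$$
One may change $w$ by any multiple of $x^n$.
\end{lem}

\begin{proof}
Newton's iteration gives $w$ with $G(w)\in x^nA$. Then $G-G(w)=(W-w)(b_1+xH_1)$, and the last factor is a unit modulo $x^n$. Hence $(x^n,G)=(x^n,W-w)$.
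\end{proof}

The next lemma is the source of our isomorphisms of cylinders.

\begin{lem}\label{reduce}
Let $C$ be a domain, $x,f,b\in C$ with $x\neq0$, and $C_a=C[f/x^a]$ for $a\geqslant1$. Let $W=(W_1,\ldots,W_\epsilon)$, and let $\Phi$ be an automorphism of $C[W]$ with
$$
\Phi(x)=x,\qquad \Phi(f)\equiv f+xbW_1\pmod{x^2}.
$$
Then $\Phi$ extends to an isomorphism from $C_a[W]$ onto
$$
E=C_1[W][G/x^{a-1}],\qquad\text{where } G=f/x+bW_1+xH,\ \ H\in C[W].
$$
If $b$ is a unit modulo $(x,f)$, then $C_a^{[\epsilon]}\cong C_1^{[\epsilon]}$.
\end{lem}

\begin{proof}
Put $G=\Phi(f)/x$. The image of $C_a[W]$ is $C[W][G/x^{a-1}]$. It contains $G$, hence $f/x$, so it equals $E$. Since $f\in xC_1$, the last assertion follows from Lemma \ref{hensel} with $A=C_1[W_2,\ldots,W_\epsilon]$.
\end{proof}

\section{Cylinders over Generalised Danielewski Varieties}

To lower the exponent $r_j$ to $1$, we shall apply Lemma \ref{reduce} with
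\begin{equation}\label{setup}
x=T_j,\qquad a=r_j,\qquad C=B_{r^0},\qquad f=F/T^{r^0},
\end{equation}
where $r^0$ is $r$ with its $j$-th entry replaced by $0$. Then $C_a=B_r$. With $\Lambda=k[T_l\mid l\neq j]$, the ring $C/(x,f)=\Lambda[V]/(F_j)$ is finite over $\Lambda$.

The unramified case is immediate, over any field. Suppose $(F,\partial_VF,T_1\cdots T_m)$ is the unit ideal. The automorphism $V\mapsto V+xT^{r^0}W_1$ of $C[W_1]$ satisfies Lemma \ref{reduce} with $b=\partial_VF$, so $B_r^{[1]}$ is independent of $r\in\bZ^m_{\geqslant1}$. In the ramified case we must also move the $T_l$ with $l\neq j$. When their exponents exceed $1$, this is possible only on the cylinder.

From here until Theorem \ref{stable}, $k$ is infinite. Put $\epsilon=1$ if $\ch k\neq2$ and $\epsilon=2$ otherwise. Let $W=(W_1,\ldots,W_\epsilon)$ and $\mu(W)=W_1W_\epsilon$.

\medskip\noindent
{\bf Definition.} Let $C$ be an affine domain and $R$ a subalgebra. Let $\fg_R(C)$ be the set of finite sums of derivations $D_\phi$, where $\phi$ is an exponential map on $C[W]$ over $R$. For $\xi\in\fg_R(C)$, write $\xi|_C=\sum_\nu\nu\,\xi_\nu$, where $\nu$ runs over the monomials in $W$ and each $\xi_\nu$ is an $R$-derivation of $C$. Let $\cD_R(C)$ be the $C$-module generated by all the $\xi_\mu$.

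\medskip
The set $\fg_R(C)$ is a $k$-vector space, stable under conjugation by $R$-automorphisms of $C[W]$.

\begin{lem}\label{module}
\begin{enumerate}
\item[\rm(i)] For $\xi\in\fg_R(C)$ and each $\nu$, some element of $\fg_R(C)$ restricts to $\nu\,\xi_\nu$ on $C$.
\item[\rm(ii)] For $\delta\in\cD_R(C)$ and $c\in R$, there is an $R$-automorphism $\Phi$ of $C[W]$ such that $\Phi\equiv\mathrm{id}\pmod c$ and
$$
\Phi(g)\equiv g+cW_1\delta(g)\pmod{c^2}\qquad\text{for all }g\in C.
$$
\item[\rm(iii)] If $0\neq c\in R$ and $f\in C$, then $c\,\cD_R(C)\subseteq\cD_R(C[f/c])$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Conjugating $\xi$ by $W_i\mapsto\lambda_iW_i$ gives a Laurent polynomial in the $\lambda_i$ with values in $\fg_R(C)$. As $k$ is infinite, its coefficients lie in $\fg_R(C)$.

(ii) Take an element restricting to $\mu\,\xi_\mu$, and conjugate it by $W_\epsilon\mapsto W_\epsilon+g$ with $g\in C$. The coefficient of $W_1$ becomes $2g\xi_\mu$ if $\epsilon=1$, and $g\xi_\mu$ if $\epsilon=2$. By (i) and linearity, $W_1\delta$ is therefore the restriction of a sum $D_{\phi_1}+\cdots+D_{\phi_n}$. Take $\Phi=\phi_1(c)\cdots\phi_n(c)$.

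(iii) This follows from Lemma \ref{den}(ii).
\end{proof}

The main step is to show that these derivations point in every direction.

\begin{prop}\label{span}
Let $F$ be transversal. Let $I\subseteq\{1,\ldots,m\}$ be non-empty, $J$ its complement, and $R=k[T_i\mid i\in I]$. Suppose $r_i=0$ for $i\in I$ and $r_j\geqslant1$ for $j\in J$. Let $\Pi$ be the set of $\kb$-points of $\spec B_r$ at which $T_i=0$ for $i\in I$ and $T_j\neq0$ for $j\in J$. Then at each $p\in\Pi$, the values of $\cD_R(B_r)$ span the $\kb$-space with basis $\partial_V$ and $\partial_{T_j}$, $j\in J$.
\end{prop}

\begin{proof}
Near $p$, the functions $T_1,\ldots,T_m,V$ are coordinates on $\spec B_r$. Let $\cV(p)$ be the span in question, and put $\overline\fg=\fg_R(B_r)\otimes_k\kb$. By the \emph{horizontal part} of a tangent vector to $\spec B_r[W]$ we mean its projection to $\spec B_r$. Lemma \ref{module}(i) gives the following description.
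\begin{quote}
$(*)$\quad $v\in\cV(p)$ if and only if some $\xi\in\overline\fg$ has horizontal part $\mu(w)v$ at $(p,w)$, for all $w\in\kb^{\,\epsilon}$.
\end{quote}
If $\phi$ is an exponential map on $B_r[W]$ over $R$, then $\overline\fg$ is stable under conjugation by $\phi(s)$ for all $s\in\kb$. Indeed, the conjugate of an element of $\fg_R(B_r)$ is a polynomial in $s$, whose values for $s\in k$, and hence whose coefficients, lie in $\fg_R(B_r)$.

The map $V\mapsto V+T^r\mu(W)S$ shows that $\partial_V\in\cV(p)$. This settles the case $J=\emptyset$, and we proceed by induction on $|J|$. Let $j\in J$, and let $p,p'\in\Pi$ differ only in the coordinates $T_j$ and $V$. We shall prove:
\begin{enumerate}
\item[(a)] if $\partial_VF_j(p)\neq0$, then $\partial_{T_j}\in\cV(p)$;
\item[(b)] $\dim\cV(p)=\dim\cV(p')$.
\end{enumerate}
These suffice. Each $\partial_VF_j$ specialises to $P'\neq0$, so there is a point of $\Pi$ at which none of them vanishes. The proposition holds at that point by (a), and then on all of $\Pi$ by (b).

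\smallskip\noindent
{\it Step 1: a second description of the cylinder.} Use the notation \eqref{setup}, and let $\tau$ be the common image of $p$ and $p'$ in $\spec\Lambda$. Consider the ideal
$$
\mathfrak j=(x,f)+\{\delta(f)\mid\delta\in\cD_{R[x]}(C)\}\subseteq C .
$$
Let $q$ be a $\kb$-point of $\spec C/(x,f)$ above $\tau$. Exactly the $T_l$ with $l\in I\cup\{j\}$ vanish at $q$. By transversality, $f$ has a non-zero derivative at $q$ with respect to $V$ or to some $T_l$, $l\in J\setminus\{j\}$. By the induction hypothesis, $\mathfrak j$ does not vanish at $q$. Since $C/\mathfrak j$ is finite over $\Lambda$, there is $e\in\mathfrak j\cap\Lambda$ with $e(\tau)\neq0$. Write $e\equiv\delta(f)\pmod{(x,f)}$ with $\delta\in\cD_{R[x]}(C)$.

Choose $h\in k[x]$ with $h(0)=1$ which vanishes at $p$ and $p'$. Let $\Phi$ be given by Lemma \ref{module}(ii) for $\delta$ and $c=xh^2$. By Lemma \ref{reduce}, with $b=h^2\delta(f)$, it extends to an $R$-isomorphism $\Phi:B_r[W]\to E$. Put $\pi=e\prod_{l\in J\setminus\{j\}}T_l\in\Lambda$ and
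$$
A=C_1[1/\pi]=\Lambda[1/\pi][x,y,V]/(xy-F_j).
$$
As $b$ is a unit modulo $xA$, Lemma \ref{hensel} gives $E[1/\pi]=A[W']$. Here
$$
W_1'=(W_1-w_0)/x^{a-1},
$$
and $W_2'=W_2$ if $\epsilon=2$. Since $h\equiv1\pmod x$, we may take $w_0$ divisible by $h$.

Over $x\neq0$, both $\spec E$ and $\spec B_r[W]$ coincide with $\spec C[W]$. Since $\Phi\equiv\mathrm{id}\pmod{h^2}$, the isomorphism between them fixes all the points $(p,w)$ and $(p',w)$, and its differential at these points is the identity. On each of the two fibres $\{p\}\times\A^\epsilon$ and $\{p'\}\times\A^\epsilon$, we have $W_1'=x^{1-a}W_1$.

\smallskip\noindent
{\it Step 2: proof of {\rm(a)} and {\rm(b)}.} Extend the maps $\psi_x,\psi_y$ of \eqref{two} from $A$ to $A[W']$ by fixing $W'$. For large $N$, the maps
$$
\psi_x(\pi^NS),\qquad\psi_y(\pi^NS),\qquad\psi_y(\pi^N\mu(W')S)
$$
restrict to $E$. Through $\Phi$ they become exponential maps on $B_r[W]$ over $R$. The derivation of the third has, at $(p,w)$, the horizontal part
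$$
\kappa\,\mu(w)\big(\partial_VF_j(p)\,\partial_{T_j}+y(p)\,\partial_V\big),
$$
where $\kappa\neq0$ is independent of $w$. By $(*)$ this proves (a).

On the surface $xy=F_j(\tau,V)$ we can move $p$ to $p'$ in three steps. First use $\psi_x$ to make $y\neq0$. Next use $\psi_y$ to give $x$ the value $x(p')$. Finally use $\psi_x$ to give $V$ the value $V(p')$. Let $\gamma$ be the resulting automorphism of $\spec(A\otimes\kb)$, a composite of maps $\psi_x(\pi^Ns)$ and $\psi_y(\pi^Ns)$ with $s\in\kb$. Let $\Gamma$ be the corresponding automorphism of $\spec(B_r[W]\otimes\kb)$.

By Step 1, $\Gamma$ sends $(p,w)$ to $(p',\lambda w)$ for a fixed invertible diagonal matrix $\lambda$. Its differential there acts on horizontal parts by $d\gamma_p$. As $\Gamma$ preserves $\overline\fg$, the description $(*)$ gives $d\gamma_p\,\cV(p)\subseteq\cV(p')$. By symmetry (b) follows.
\end{proof}

\begin{thm}\label{stable}
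Let $k$ be infinite and $F$ transversal. Then $B_r^{[\epsilon]}\cong B_s^{[\epsilon]}$ for all $r,s\in\bZ^m_{\geqslant1}$.
\end{thm}

\begin{proof}
It is enough to show that any one exponent $r_j$ can be replaced by $1$. Use the notation \eqref{setup}. Let $q$ be a $\kb$-point of $\spec C/(x,f)$, let $I=\{i\mid T_i(q)=0\}$, and let $R=k[T_i\mid i\in I]$. Note that $j\in I$. Let $r'$ be $r$ with the entries indexed by $I$ replaced by $0$. Put $f'=F/T^{r'}$ and $c=T^{r^0-r'}\in R$, so that $f=f'/c$ and $C=B_{r'}[f'/c]$.

By transversality and Proposition \ref{span}, some $\delta\in\cD_R(B_{r'})$ satisfies $\delta(f')(q)\neq0$. By Lemma \ref{module}(iii), $c\delta\in\cD_R(C)\subseteq\cD_{k[x]}(C)$, and $(c\delta)(f)=\delta(f')$.

Thus the ideal $\{\delta(f)\mid\delta\in\cD_{k[x]}(C)\}$ has no zero on $\spec C/(x,f)$. Choose $\delta$ with $\delta(f)\equiv1\pmod{(x,f)}$. Lemma \ref{module}(ii) with $c=x$, followed by Lemma \ref{reduce}, gives $C_a^{[\epsilon]}\cong C_1^{[\epsilon]}$.
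\end{proof}

We now turn to the converse, over an arbitrary field.

\begin{prop}\label{sharp}
Suppose that $m=1$, or that $m=2$ and $P$ is separable, or that $F\in k[V]$. If $F$ is not transversal, then $B_{(1,\ldots,1)}$ and $B_{(2,\ldots,2)}$ are not stably isomorphic.
\end{prop}

\begin{proof}
The case $F\in k[V]$ is contained in Theorem \ref{multiple} below. In the other cases we may assume $k=\kb$. By the Jacobian criterion, the singular points of $\spec B_{(1,\ldots,1)}$ correspond bijectively to those of the schemes $F_j=0$. There is at least one, as $F$ is not transversal. There are finitely many, since for $m=2$ the discriminant of $F_j$ in $V$ is non-zero.

On the other hand, the singular locus of $\spec B_{(2,\ldots,2)}$ is a union of lines parallel to the $U$-axis, and is possibly empty. So the two singular loci have different dimensions, and this persists after adjoining variables.
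\end{proof}

\section{Non-isomorphic Generalised Danielewski Varieties}

\noindent
{\bf Definition.} A polynomial of degree $d$ is \emph{smooth at infinity} if the partial derivatives of its homogeneous part of degree $d$ have no common zero over $\kb$ other than the origin.

\medskip
Let $\ch k=0$, and consider the polynomials $F$ of total degree $d$ in which $V^d$ has coefficient $1$. Smooth projective hypersurfaces form a dense open set. Hence a dense open set of such $F$ are transversal and have every $F_j$ smooth at infinity. This is the meaning of ``general'' in Theorem C.

\begin{lem}\label{rigid}
Let $K$ be a field of characteristic zero, and let $G\in K[Y_1,\ldots,Y_m]$ be smooth at infinity of degree $d\geqslant2m$. Let $M$ be a non-zero scalar multiple of a monomial in the $Y_l$, and let $a\geqslant2$. If $H=K[X,Y_1,\ldots,Y_m]/(X^aM-G)$ is a domain, then it has no non-zero locally nilpotent derivation.
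\end{lem}

\begin{proof}
Suppose it has one, and let $K_0$ be the fraction field of its kernel. Then a localisation of $H$ is a polynomial ring $K_0[s]$. Write $\deg$ for the degree in $s$. For $g_1,\ldots,g_m\in H$, let $[g_1,\ldots,g_m]\in K_0[s]$ be their Jacobian determinant with respect to $s$ and a transcendence basis of $K_0$ over $K$. Then
\begin{equation}\label{jac}
\deg[g_1,\ldots,g_m]\leqslant\deg g_1+\cdots+\deg g_m-1 .
\end{equation}

Form the Jacobians of the $m$-element subsets of $\{X,Y_1,\ldots,Y_m\}$. Up to signs, this vector is proportional to the gradient of $X^aM-G$. Both vectors are unimodular over $K_0[s]$, which is a regular localisation of $H$. Hence $[Y_1,\ldots,Y_m]=\kappa X^{a-1}M$ with $\kappa\in K_0^*$.

Let $n=\max_l\deg Y_l$. Then $n>0$, since $X$ is algebraic over $K(Y_1,\ldots,Y_m)$. As $G$ is smooth at infinity, $\deg\partial_{Y_l}G=(d-1)n$ for some $l$. Replacing $Y_l$ by $G$ multiplies the Jacobian by $\partial_{Y_l}G$. So \eqref{jac} gives
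$$
(d-1)n+(a-1)\deg X+\deg M\leqslant\deg G+(m-1)n-1 .
$$
Since $\deg G=a\deg X+\deg M$, we get $\deg X>(d-m)n$. But $2\deg X\leqslant\deg G\leqslant dn$. Thus $d<2m$, a contradiction.
\end{proof}

The case $m=1$ of Theorem C is part of Theorem A, so we take $m\geqslant2$.

\begin{thm}\label{general}
Let $\ch k=0$ and $m\geqslant2$. Suppose that $F$ is transversal of total degree $d\geqslant2m$, and that every $F_j$ is smooth at infinity. Then, for all $r,s\in\bZ^m_{\geqslant1}$:
\begin{enumerate}
\item[\rm(i)] $\ml(B_r)=k[T_j\mid r_j>1]$;
\item[\rm(ii)] if $B_r\cong B_s$, then $s$ is a permutation of $r$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $B=B_r$, and let $J$ and $\lambda_0$ be as in Lemma \ref{known}. Each $F_j$ defines a smooth hypersurface in $\mathbb P^m$, so it is irreducible. Hence the $T_j$ are pairwise non-associate primes of $B$.

\smallskip
(i) Let $a=r_j>1$. Filter $B$ by minus the $T_j$-adic valuation, so that $T_j$ has degree $-1$, $U$ has degree $a$, and the other generators have degree $0$. By \cite{gg}, Lemma 3.1 and the discussion preceding it,
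$$
\operatorname{gr}B=k[T,U,V]/(T^rU-F_j),
$$
and an element of $B$ of degree at most $n$ is a sum of monomials of degree at most $n$. In particular, elements of $B$ of degree at most $-n\leqslant0$ lie in $T_j^nB$. Also, homogeneous elements of $\operatorname{gr}B$ of positive degree are divisible by $U$.

A non-zero locally nilpotent derivation $D$ of $B$ induces a non-zero homogeneous one, $\overline D$, on $\operatorname{gr}B$. Suppose its degree exceeds $-a$. Then $U$ divides $\overline D(U)$, so $\overline D(U)=0$. Thus $\overline D$ extends to $\operatorname{gr}B\otimes_{k[U]}k(U)$, contradicting Lemma \ref{rigid} with $X=T_j$ and $G=F_j$.

So $D$ lowers degrees by at least $a$. Then $T_j$ divides $D(T_j)$, whence $D(T_j)=0$. Together with Lemma \ref{known}, this proves (i). Letting $j$ vary, we also obtain
\begin{equation}\label{div}
D(T_1),\ldots,D(T_m),D(V)\in\lambda_0B .
\end{equation}

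(ii) Put $L=\ml(B)$ and $n=|J|$. By (i), $n$ is an invariant of $B$. If $n=0$, we apply Theorem A(i), so let $n\geqslant1$. Let $\mathfrak d$ be the ideal generated by the determinants
$$
\det\big(D^{(i)}(b_l)\big)_{0\leqslant i,l\leqslant n},
$$
where the $D^{(i)}$ are locally nilpotent derivations and $b_l\in B$. This ideal is intrinsic to $B$. We claim that, for $\lambda\in L$, we have $\mathfrak d\subseteq\lambda B$ if and only if $\lambda$ divides $\lambda_0^n$ in $L$.

By the chain rule, it suffices to use distinct $b_l$ among $T_1,\ldots,T_m,U,V$. At most one of them is $U$, so \eqref{div} gives $\mathfrak d\subseteq\lambda_0^nB$.

Conversely, take the derivations $T^r\partial_V$ and $D_j$ $(j\in J)$ of Lemma \ref{known}, and the elements $U$ and $T_j$ $(j\in J)$. The matrix is triangular, with determinant $\lambda_0^ng$, where
$$
g=\partial_VF\prod_{j\in J}p_j^N\,\partial_VF_j .
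$$
Let $l\notin J$. Modulo $T_l$, each factor of $g$ is a non-zero polynomial of degree less than $d$ in $V$, so the prime $T_l$ does not divide $g$ in $B$. Let $\pi$ be any prime of $L$ not associate to such a $T_l$. The homomorphism
$$
B\longrightarrow (L/\pi L)[T_j\ (j\in J),V][1/T_1\cdots T_m]
$$
kills $\pi$ but not $\lambda_0^ng$. Hence an element of $L$ dividing $\lambda_0^ng$ in $B$ divides $\lambda_0^n$ in $L$. This proves the claim.

So $\lambda_0^n$ is determined, up to a scalar, in the factorial ring $L$. The multiplicities of its prime factors are the numbers $nr_j$, $j\notin J$, and (ii) follows.
\end{proof}

When $F\in k[V]$ has a multiple root, the exponents can be read from the singularities.

\begin{thm}\label{multiple}
Let $k$ be any field, and let $F\in k[V]$ have a multiple root in $\kb$. If $r,s\in\bZ^m_{\geqslant1}$ and $B_r,B_s$ are stably isomorphic, then $s$ is a permutation of $r$.
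\end{thm}

\begin{proof}
We may assume $k=\kb$. The singular primes of height one of $B_r^{[n]}$ are the ideals $(T_i,V-\rho)$, where $a=r_i\geqslant2$ and $\rho$ is a root of multiplicity $e\geqslant2$. The local ring at such a prime is $\mathcal O=Q/(v^e-cx^a)$. Here $Q$ is a regular local ring with parameters $x=T_i$ and $v=V-\rho$, and $c$ is a unit. The residue field of $Q$ is a rational function field, and the residue of $c$ is a scalar multiple of $U\prod_{l\neq i}T_l^{r_l}$. So this residue is not a proper power.

Let $\fm$ be the maximal ideal of $\mathcal O$, and let $z\in\fm\setminus\fm^2$. Lift $z$ to $Q$, and let $\nu$ be the valuation of the discrete valuation ring $Q/zQ$. One of $\nu(x),\nu(v)$ equals $1$. A cancellation of leading terms in $v^e-cx^a$ would therefore make the residue of $c$ an $e$-th or an $a$-th power. Hence $\mathcal O/z\mathcal O$ has length $\min(e\nu(v),a\nu(x))$.

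This length lies between $a$ and $e$, and $z=v$ and $z=x$ give these two values. So $\mathcal O$ determines $a+e$. Summing over the singular primes, we see that $B_r^{[n]}$ determines the polynomial
$$
\Big(\sum_{r_i\geqslant2}Z^{r_i}\Big)\Big(\sum_{e_\rho\geqslant2}Z^{e_\rho}\Big)\in\bZ[Z],
$$
where $e_\rho$ is the multiplicity of $\rho$. The second factor is non-zero and depends only on $F$. The theorem follows.
\end{proof}

\section{Isomorphic Generalised Danielewski Varieties}

In this section $k=\kb$, and $F=P(V)$ has distinct roots $\rho_1,\ldots,\rho_d$. We also assume that $P(V+c)\neq P(V)$ for every $c\in k^*$. This is automatic if $\ch k\nmid d$.

Fix $\ell\geqslant1$ and $r_1,\ldots,r_\ell\geqslant2$, write $x=(x_1,\ldots,x_\ell)$, and let
$$
B=B_{(r_1,\ldots,r_\ell,1)}=k[x,y,u,v]/(x_1^{r_1}\cdots x_\ell^{r_\ell}\,yu-P(v)).
$$
Put $\alpha=x_1\cdots x_\ell$ and $\beta=x_1^{r_1}\cdots x_\ell^{r_\ell}/\alpha$, so that $\alpha\mid\beta$. Put $Y=\alpha y$ and $Z=\beta u$. The ring $D=k[Y,Z,v]$ defines the smooth surface $\Sigma$ with equation $YZ=P(v)$, and
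$$
B=D[x][Y/\alpha,Z/\beta].
$$
The ideal $\fm=(Y,Z)$ of $D$ defines the points $p_i=(0,0,\rho_i)$, and $Y,Z$ are local parameters at each $p_i$.

We first put these points in general position. The lemma is a form of the infinite transitivity studied in \cite{afkkz,kz}. We prove it directly, in order to cover positive characteristic.

\begin{lem}\label{position}
Given $N\geqslant2$ and an index $i_0$, there are an automorphism $\theta$ of $D$ and distinct $q_1,\ldots,q_d\in k$, with $q_{i_0}=0$, such that $\theta(Y)-q_i\in(Y,Z^N)D_{p_i}$ for all $i$.
\end{lem}

\begin{proof}
Let $\Delta_i$ be the component at $p_i$ of the subscheme $Y=Z^N=0$. It lies on the line $L_i=\{Y=0,\ v=\rho_i\}$. We must move the $\Delta_i$ into the schemes $Y=q_i$. For a polynomial $h$, let $a_h$ be the automorphism of $\Sigma$ preserving $Y$ with $v\mapsto v+Yh(Y)$. Define $b_h$ in the same way using $Z$.

The map $a_1$ translates $L_i$ by $z_i=P'(\rho_i)\neq0$. On $L_i$, we have
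$$
Y\circ b_h=P(\rho_i+Zh(Z))/Z .
$$
We claim that for a general $h$ of degree at most $1$, these $d$ functions have distinct non-zero values, and non-zero derivatives, at the respective points $z_i$. All the conditions are open in $h$, so it is enough to satisfy each one separately. The derivative at $z_i$ is non-zero for $h=Z-z_i$. For a constant $h=c$, the values are the non-zero polynomials $P(\rho_i+cz_i)/z_i$ in $c$. If two of them agree, their linear terms give $z_i=z_l$, and then $P(\rho_i+V)=P(\rho_l+V)$, so $i=l$. This proves the claim.

After applying $b_h\circ a_1$, we may therefore assume that $Y$ embeds $\bigsqcup\Delta_i$ in $\A^1\setminus\{0\}$. Choose distinct $q_i$, with $q_{i_0}=0$, such that $P(v)=q_iY$ has a simple root $v$ at the closed point of $\Delta_i$. By Hensel's lemma there is a function $v^*$ on $\bigsqcup\Delta_i$ with $P(v^*)=q_iY$ on $\Delta_i$. Choose $h$ with $Yh(Y)=v^*-v$ on $\bigsqcup\Delta_i$. Then $a_h$ moves $\Delta_i$ into $Z=q_i$. Finally, interchange $Y$ and $Z$.
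\end{proof}

Fix $N\geqslant\max r_i$ and indices $j\neq i_0$. Take $\theta$ as in the lemma, and put
$$
\eta=\theta(Y),\qquad Q(\eta)=\prod_i(\eta-q_i),\qquad Q_j(\eta)=Q(\eta)/(\eta-q_j).
$$
The curve $\eta=0$ consists of $d$ disjoint lines. Let $\theta(v)=\rho$ be the one through $p_{i_0}$. Removing the others from $\Sigma$ leaves a plane
$$
\Sigma^\circ=\spec k[\eta,z],\qquad z=(\theta(v)-\rho)/\eta,
$$
which contains all the $p_i$.

Let $\fb=(Z,Y^N)$. Since $\beta\mid\alpha^N$, we have $B=D[x][\fm/\alpha,\fb/\beta]$. As $\eta-q_i$ is a local parameter at $p_i$,
\begin{equation}\label{eta}
\eta-q_i\in(\text{unit})\cdot Y+Z^ND_{p_i}.
\end{equation}
So $\eta$ embeds the subscheme defined by $\fb$ as $Q(\eta)^N=0$. Hence, on $\Sigma^\circ$, we have $\fb=(Q^N,\zeta)$ and $\fm=(Q,\zeta)$, with $\zeta=z-g(\eta)$ for some polynomial $g$. Put $t=Q/\alpha\in B$ and $s=\zeta/\beta$. The part of $\spec B$ above $\Sigma^\circ$ is then the spectrum of
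$$
B^\circ=k[x,\eta,t,s]/(\alpha t-Q(\eta)).
$$
At a point of $\spec B$ not above $\Sigma^\circ$, we have $\eta=0$ and $\alpha\neq0$, so $t=0$. Thus $B[1/t]=B^\circ[1/t]$.

Put $B'=B[1/(\eta-q_j)]$ and $B''=B[1/Q_j]$. Since $\eta\mid Q_j$, we have $B''=B^\circ[1/Q_j]$. Moreover,
$$
B=B'\cap B'',\qquad Q_j\in tB',\qquad\eta-q_j\in tB'' .
$$
The scheme $t=0$ is the disjoint union of $E'=\spec B'/tB'$ and
$$
E''=\spec B''/tB''=\spec k[x_1,\ldots,x_\ell,s].
$$

\begin{lem}\label{shear}
There are two exponential maps on $B$ over $k[t,x_2,\ldots,x_\ell]$ which act trivially on $E'$, and which act on $E''$ by
$$
(x_1,s)\mapsto(x_1,\,s+x_1S)\qquad\text{and}\qquad(x_1,s)\mapsto(x_1+sS,\,s)
$$
respectively.
\end{lem}

\begin{proof}
Let $\phi$ be an exponential map on $B[1/t]$ fixing $t$. By Lemma \ref{den}(i), if $c$ is an invariant lying in $t^nB'$ with $n$ large enough, then $\phi(cS)(b)\in b+tB'[S]$ for all $b\in B$. Since $B\subseteq B^\circ$, it then remains only to check that $\phi(cS)$ maps $B^\circ$ into $B''[S]$ and acts as stated modulo $t$.

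Choose $M\geqslant1$ with $t^{M-1}s\in B$. Choose a polynomial $\chi(\eta)$ divisible by $(\eta-q_j)^{M+1}$ and congruent to $1$ modulo $Q_j$. Then $\chi\in t^{M+1}B''$ and $1-\chi\in tB'$.

For the first map, let $\phi$ fix $x,\eta,t$ and send $s$ to $s+S$. Take $c=x_1(1-\chi)^n$ with $n$ large. Then $c\in t^nB'$ and $c\equiv x_1\pmod{tB''}$, as required.

For the second, put $\sigma=t^Ms+\chi(\eta)$ and $b=tx_2\cdots x_\ell$. Then $B[1/t]=k[x,\eta,t^{\pm1},\sigma]$, with the single relation $bx_1=Q(\eta)$. Let $\phi$ fix $t,\sigma,x_2,\ldots,x_\ell$, and send
$$
\eta\mapsto\eta+bS,\qquad x_1\mapsto Q(\eta+bS)/b .
$$
Take $c=t^{-M}\sigma(1-\sigma)^n/Q'(q_j)$ with $n$ large. Since $1-\sigma\in tB'$, we have $c\in t^{n-M}B'$. Also $c\in B''$, with $c\equiv s/Q'(q_j)\pmod{tB''}$. Modulo $tB''[S]$, the map $\phi(cS)$ therefore fixes $\eta$ and sends $x_1$ to $x_1+sS$. It sends $s$ to
$$
s+t^{-M}\big(\chi(\eta)-\chi(\eta+bcS)\big).
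$$
Both values of $\chi$ lie in $t^{M+1}B''[S]$, so this element lies in $s+tB''[S]$.
\end{proof}

\begin{thm}\label{ml}
For $r\in\bZ^m_{\geqslant1}$, we have $\ml(B_r)=k$ if and only if some $r_i$ equals $1$.
\end{thm}

\begin{proof}
If no $r_i$ equals $1$, then $\ml(B_r)=k[T]$ by \cite{gg}, Theorem 3.4(a). Otherwise, let $x_1,\ldots,x_\ell$ be the $T_i$ with $r_i>1$. By Lemma \ref{known}, $\ml(B_r)\subseteq k[x]$, so we may assume $\ell\geqslant1$.

Invert all but one of the $T_i$ with $r_i=1$. This turns $B_r$ into a Laurent polynomial ring over the ring $B$ above. By Lemmas \ref{shear} and \ref{den}(i), there is an exponential map on $B_r$ which moves $x_1$ and fixes $x_2,\ldots,x_\ell$. Its ring of invariants is algebraically closed in $B_r$, so no element of $\ml(B_r)$ involves $x_1$. The same applies to each $x_i$.
\end{proof}

\begin{prop}\label{swap}
For every $a\geqslant1$, some automorphism of $B$ carries the ideal $(y,u^a)$ onto the ideal $(y,x_1^a)$.
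\end{prop}

\begin{proof}
Both ideals contain $P(v)$. So they are the intersections of the ideals
$$
I_i=(y,u^a,v-\rho_i)\qquad\text{and}\qquad J_i=(y,x_1^a,v-\rho_i)
$$
respectively. It suffices to find, for each $j$, an automorphism which carries $I_j$ to $J_j$ and preserves $I_i$ and $J_i$ for $i\neq j$. Make the construction above for this $j$, with any $i_0\neq j$ and with $N\geqslant a+2$.

Both $I_i$ and $J_i$ contain a power of the maximal ideal $\fm_i\subset D$ of $p_i$. They may therefore be computed in the $\fm_iB$-adic completion of $B$. There $v-\rho_i\in(y)$, and $Z$ lies in the Jacobson radical. We have $Z^N/\alpha\in Zx_1^au^aB$. Also $\zeta$ is a local parameter at $p_i$ lying in $(Z,Y^N)$. Together with \eqref{eta}, these facts give
$$
t\in(\text{unit})\cdot y+(Zx_1^au^a),\qquad s\in(\text{unit})\cdot u+(y).
$$
Hence $(y,x_1^a)=(t,x_1^a)$. Likewise $(y,u^a)=(t,s^a)+Z\,(y,u^a)$, so $(y,u^a)=(t,s^a)$ by Nakayama's lemma.

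Thus for $i\neq j$, the ideals $I_i$ and $J_i$ define closed subschemes of $E'$. The ideals $I_j$ and $J_j$ define the subschemes $s^a=0$ and $x_1^a=0$ of $E''$, both of which lie above $p_j$. By Lemma \ref{shear}, every element of $\mathrm{SL}_2(k)$, acting on $(x_1,s)$, is induced by an automorphism of $B$ which fixes $t$ and is trivial on $E'$. Take the one inducing $(x_1,s)\mapsto(-s,x_1)$.
\end{proof}

\begin{thm}\label{euclid}
Let $r_1,\ldots,r_{m-1}\geqslant2$, and let $g=\gcd(r_1-1,\ldots,r_{m-1}-1)$. Then
$$
B_{(r_1,\ldots,r_{m-1},1)}\cong B_{(g+1,\ldots,g+1,1)}.
$$
\end{thm}

\begin{proof}
We may assume $m\geqslant3$. Let $B$ be as above, with $\ell=m-2$. For an ideal $I$ of $B$ and $a\geqslant1$, form the ring $B[x_0][I/x_0^a,\sqrt I/x_0]$, where $x_0$ is a new variable. The ideals $(y,u)$ and $(y,x_1)$ are radical, since $P$ is separable. So Proposition \ref{swap} gives
$$
B[x_0][y/x_0^a,\,u/x_0]\cong B[x_0][y/x_0^a,\,x_1/x_0].
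$$
The left side is $B_{(a+1,r_1,\ldots,r_\ell,1)}$, and the right side is $B_{(a+r_1,r_1,\ldots,r_\ell,1)}$.

The exponents may be permuted, since $F\in k[V]$. Hence adding one of the positive integers $r_i-1$ to another does not change the isomorphism class. The Euclidean algorithm completes the proof.
\end{proof}

For instance, if $\ch k\neq2$, the fourfolds $T_1^nT_2^2T_3U=V^2-1$, $n\geqslant2$, are all isomorphic.

\section{Generalised Asanuma Varieties}

In this section $k$ is arbitrary, and we consider the generalised Asanuma varieties defined by
$$
A_r=k[X,Y,Z,T]/(X^rY-ZT-1),\qquad r\geqslant2 .
$$
The substitution used below was suggested by the isomorphisms between the surfaces studied by Blanc and Dubouloz in \cite{bd}.

\begin{thm}\label{spheres}
$A_r\cong A_2$ for every $r\geqslant2$.
\end{thm}

\begin{proof}
Let $q=r-1$, and let $x,y,z,t$ be the images of the variables in $A_r$. Put
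$$
b=z+x^q,\qquad e=t+xy,\qquad c=by+x^{q-1}e .
$$
The relation $x^{q+1}y-zt=1$ gives
\begin{equation}\label{rel}
cx-be=1,\qquad ex^q-1=bt .
\end{equation}
So $e\equiv c^q\pmod b$, say $e=c^q+ba$ with $a\in A_r$. Put $w=x-bc^{q-1}$. Then $cw=1+b^2a$. Hence $(X,Y,Z,T)\mapsto(b,-a,c,-w)$ defines a homomorphism $A_2\to A_r$.

Its image contains $x=w+bc^{q-1}$, $e=c^q+ba$ and $z=b-x^q$. By \eqref{rel},
$$
bt=(1+be)^q-1+bax^q,
$$
so the image contains $t$. It then contains $xy=e-t$ and $by=c-x^{q-1}e$, and hence $y=c(xy)-e(by)$. A surjection between affine domains of the same dimension is an isomorphism.
\end{proof}

Let $X_{m,n}$ be the complex threefold $x^mv-y^nu=1$. Dubouloz and Finston \cite{df} proved that its isomorphism class depends only on $m+n$, and that $X_{m,n}\not\cong X_{1,1}=\mathrm{SL}_2(\mathbb C)$ for $m+n\geqslant3$. They left open whether these exotic spheres are isomorphic to one another (see also \cite{dub3}). As $X_{m+n-1,1}=\spec A_{m+n-1}$, we obtain the answer.

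\begin{cor}
The complex threefolds $X_{m,n}$ with $m,n\geqslant1$ and $m+n\geqslant3$ are all isomorphic.
\end{cor}

\end{document}
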